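\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \ {\bf #1} \ }

\begin{document}

\title[Stability in bounded degree]{The Stability Theorem in bounded degree
and over algebraically maximal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuhlmann's Generalized Stability Theorem says that a valued function field
without transcendence defect over a defectless field is defectless. We prove a
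sharper theorem which assumes nothing about the ground field $K$: if $T$ is a
valuation transcendence basis, then for every $n$, the field $K(T)$ has an
extension of degree at most $n$ with non-trivial defect if and only if $K$ has
one. We also prove that algebraic maximality passes from $K$ to the
henselization of $K(T)$ and to its finite tame extensions. It follows that
algebraic maximality is the exact condition for elimination of ramification, and
for the Ax--Kochen--Ershov Principle, in extensions without transcendence defect.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Main Theorem}
This paper compares the defect extensions of a valued function field with those
of its ground field. We write $vK$, $Kv$, $K^h$ and $\tilde K$ for the value
group, residue field, henselization and algebraic closure of a valued field
$(K,v)$. The {\bf defect} of a finite extension $(L|K,v)$ is
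\[
\dd(L|K,v)=\frac{[L^h:K^h]}{(vL:vK)[Lv:Kv]}\,.
\]
It equals $1$ in residue characteristic $0$. We therefore assume that $Kv$ has
characteristic $p>0$; then the defect is a power of $p$. The field $(K,v)$ is
{\bf defectless in} $L$ if the defect is $1$ for every extension of $v$ to $L$.

We call $(K,v)$ {\bf $n$-defectless} if it is defectless in every extension of
degree at most $n$. Admitting only separable, or only purely inseparable
extensions, we obtain the notions {\bf separably} and {\bf inseparably
$n$-defectless}. A field is {\bf defectless} if it is $n$-defectless for all $n$,
and likewise for the two variants.

A finite transcendence basis $T=(t_1,\ldots,t_r)$ of an extension $(F|K,v)$ is a
{\bf valuation transcendence basis} if
\begin{equation}\label{gauss}
v\sum_\nu c_\nu T^\nu=\min_\nu v(c_\nu T^\nu)\qquad(c_\nu\in K).
\end{equation}
Such a basis exists precisely when $(F|K,v)$ is {\bf without transcendence
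defect}, that is, when its transcendence degree is the sum of the rational rank
of $vF/vK$ and the transcendence degree of $Fv|Kv$ (see [K--N]). A {\bf function
field} is a finitely generated extension, possibly algebraic.

The Generalized Stability Theorem [K1, Theorem 1.1] states that a valued function
field $(F|K,v)$ without transcendence defect is defectless if $K$ is. It has an
inseparable version, and a separable one when $vK$ is cofinal in $vF$. Its
hypothesis involves all finite extensions of $K$, even if one is interested only
in the extensions of $F$ of degree $p$. We show that the theorem holds degree by
degree.

\begin{theorem}\label{main}
{\bf (Stability Theorem in bounded degree)}
Let $(K,v)$ be an arbitrary valued field, $T$ a valuation transcendence basis of
$(K(T)|K,v)$, and $n\geq1$. Then $(K(T),v)$ is $n$-defectless if and only if
$(K,v)$ is $n$-defectless. This equivalence is also true for inseparably
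$n$-defectless fields and, when $vK$ is cofinal in $vK(T)$, for separably
$n$-defectless fields.
\end{theorem}

So the least degree in which defect occurs is the same over $K(T)$ as over $K$.
Letting $n$ grow and passing to finite extensions of $K(T)$, one recovers the
three assertions of [K1, Theorem 1.1]. The size of the defect can be controlled
as well.

\begin{corollary}\label{size}
Let $(F|K,v)$ be a valued function field with valuation transcendence basis $T$,
and $m=[F:K(T)]$. If $(K,v)$ is $mn$-defectless, then $(F,v)$ is $n$-defectless.
If $F$ has an extension of degree $n$ and defect $p^s$, then $K$ has an extension
of degree at most $(mn)^s$ and defect at least $p^s$.
\end{corollary}

A valued field is {\bf algebraically maximal} if it has no proper immediate
algebraic extension. Henselian defectless fields are algebraically maximal. The
converse fails, by examples of Delon [D], of Silva de Souza and Spivakovsky
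[S--S], and of Kuhlmann [K4]. The weaker property obeys a stability theorem of
its own.

\begin{theorem}\label{algmax}
Assume that $K^h$ is algebraically maximal. Let $(F|K,v)$ be a valued function
field without transcendence defect such that $Fv|Kv$ is separable and $vF/vK$ has
no $p$-torsion. Then $F^h$ is algebraically maximal, and it is a tame extension
of $K(T)^h$ for a suitable valuation transcendence basis $T$.
\end{theorem}

Two strengthenings of Theorem~\ref{main} suggest themselves, and we disprove both
in Section~\ref{sectex}. First, the defect of an extension of $K(T)$ of degree
$n$ need not be reached by an extension of $K$ of degree at most $n$. Second,
$K(T)$ cannot be replaced by $K(T)^h$, even if $K$ is henselian.

The Stability Theorem goes back to Grauert and Remmert [G--R]. Ohm [O] proved it
for residually transcendental extensions, and Kuhlmann [K1] in general. Other
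approaches are found in [T] and [D--H--L--Y]. For ground fields with defect, the
closest earlier results are [K1, Corollary 1.2] and [K--N, Theorem 1.5]. They
show that the defect of a finite extension of $K(T)$ disappears after some finite
extension of $K$, but give no bound for the degree of the latter. Dutta and Ghosh
[D--G] prove that certain constant extensions $K(b,X)|K(X)$ are defectless.

We do not reprove Kuhlmann's theorem. We use it once, for an algebraically closed
ground field, in Proposition~\ref{limit}. The difficulty is that a defect
extension of $K(T)$ cannot simply be specialized, as $K$ may have no elements
that behave like $T$. We specialize in the associated graded field instead. To do
so, we attach to $K$ a graded module $X(K)$ with a Frobenius operator, whose
torsion elements detect immediate algebraic extensions together with their
degrees. This module commutes with the passage from $K$ to defectless extensions
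of $K(T)^h$. Its construction builds on Kaplansky's work on pseudo Cauchy
sequences of algebraic type [Ka].

\subsection{Applications}
\mbox{}
\step{Elimination of ramification.}
Knaf and Kuhlmann proved that defectless fields have property b) below ([K--K,
Theorem 3.4], [K1, Theorem 1.3]). Theorem~\ref{algmax} determines all fields that
have it.

\begin{corollary}\label{elim}
For a valued field $(K,v)$, the following are equivalent:

a) $K^h$ is algebraically maximal;

b) every valued function field $(F|K,v)$ without transcendence defect, with
$Fv|Kv$ separable and $vF/vK$ torsion free, has a valuation transcendence basis
$T$ for which $F^h|K(T)^h$ is unramified.
\end{corollary}

\step{Model theory of valued fields.}
The following principle was known for henselian defectless fields ([K3], [K1,
Theorem 1.5]). We write $\prec_\exists$ for ``is existentially closed in''.

\begin{corollary}\label{ake}
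A valued field $(K,v)$ is algebraically maximal if and only if
$(K,v)\prec_\exists(L,v)$ for every extension $(L|K,v)$ of finite transcendence
degree without transcendence defect such that $vK\prec_\exists vL$ and
$Kv\prec_\exists Lv$.
\end{corollary}

\section{Preliminaries}

\subsection{Facts from general valuation theory}
Valuations are extended to algebraic closures whenever necessary. An algebraic
extension of a henselian field is {\bf tame} if it lies in the absolute
ramification field. The completion of $K$ is denoted by $K^c$. We use the
following known facts; see [En], [K1, \S2] and [K--N, \S2].

\smallskip\noindent
{\bf (D1)} The defect is multiplicative in towers. If $K$ is henselian, $L|K$ is
finite and $N|K$ is tame, then $\dd(L.N|N,v)=\dd(L|K,v)$.

\smallskip\noindent
{\bf (D2)} Let $v=w\circ\ovl w$. Then $K^hw=(Kw)^h$, and every tame extension of
$(K^h,v)$ is tame, with respect to $w$, over the henselization of $(K,w)$. For
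finite $L|K$ we have $\dd(L^h|K^h,w)=\dd(L|K,w)$ and
\[
\dd(L|K,v)=\dd(L|K,w)\cdot\dd(Lw|Kw,\ovl w).
\]
So if $(K,v)$ is defectless in $L$, then so is $(K,w)$.

\smallskip\noindent
{\bf (D3)} If $K$ is henselian, then $K^c$ is henselian and $K$ is
separable-algebraically closed in $K^c$. A finite defectless extension of $K$ is
linearly disjoint from $K^c$.

\smallskip\noindent
{\bf (D4)} [K2] If $b\in\tilde K$ and $[K^h(b):K^h]=[K(b):K]$, then for each
$a\in K^h$ there is $c\in K$ with $v(b-c)\geq v(b-a)$.

\begin{lemma}\label{closed}
Let $E|F$ be a finite extension of non-trivially valued henselian fields. If
$E\otimes_FF^c$ is reduced, then every $F$-subspace $U$ of $E$ is closed.
\end{lemma}
\begin{proof}
By (D3), $E\otimes_FF^c$ is local, so it is the field $E.F^c$. Hence
$U=E\cap UF^c$, and $UF^c$ is closed because $F^c$ is complete.
\end{proof}

\subsection{Graded fields and valued vector spaces}
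For a valued field or valued vector space $V$, let
$\gr V=\bigoplus_\gamma V_{\geq\gamma}/V_{>\gamma}$, and let $\ini a$ be the
initial form of $a\in V$. The ring $\gr K$ is a {\bf graded field}: its non-zero
homogeneous elements are invertible. So graded modules over it are free. For
finite $L|K$ we have $[\gr L:\gr K]=(vL:vK)[Lv:Kv]$.

Non-zero elements $f_i$ of a valued $K$-vector space are {\bf valuation
independent} if $v\sum c_if_i=\min v(c_if_i)$ for all $c_i\in K$. This means that
the $\ini f_i$ are linearly independent over $\gr K$. A {\bf valuation basis} is a
basis with this property. Suppose that $V$ has a finite valuation basis. Then so
does every subspace $U$, every valuation independent family extends to a
valuation basis, and for each $y\in V$ the set
\[
v(y-U)=\{v(y-u)\mid u\in U\}
\]
has a maximum (possibly $\infty$). We call a space {\bf cartesian} if all of its
finite-dimensional subspaces have valuation bases. A finite extension of a
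henselian field is defectless if and only if it is cartesian.

\begin{lemma}\label{lift}
Every finite graded field extension $\kappa$ of $\gr K$ is isomorphic to $\gr K_1$
for an extension $(K_1|K,v)$ of degree $[\kappa:\gr K]$. Likewise, every finite
extension of $Kv$ is the residue field of an extension of $K$ of the same degree.
If $v$ is non-trivial on $K$, the lifted extension can be chosen separable. If
$K$ has characteristic $p$, purely inseparable extensions can be lifted to purely
inseparable ones.
\end{lemma}
\begin{proof}
By induction, let $\kappa$ be generated by one homogeneous element $\xi$. Lift
its minimal polynomial, which is homogeneous, to a monic polynomial over $K$ with
root $y$. Then $vy=\deg\xi$, and $\ini y$ has the same minimal polynomial as
$\xi$. Comparing degrees, we find $\gr K(y)\cong\kappa$. If $v$ is non-trivial,
the possible lifts are Zariski dense, so one of them has non-zero discriminant. A
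polynomial $Y^{p^j}-\ini c$ lifts to $Y^{p^j}-c$. For an extension $l|Kv$, take
$\kappa=l\otimes_{Kv}\gr K$.
\end{proof}

Let $N|K$ be a cartesian field extension and $W$ a valued $K$-vector space. Every
$z\in W\otimes_KN$ can be written as $\sum y_i\otimes f_i$ with valuation
independent $f_i$. The {\bf tensor valuation} is given by
\begin{equation}\label{tensor}
vz=\min_i\,(vy_i+vf_i).
\end{equation}
If $z=\sum y'_j\otimes f'_j$ is any other representation, then
$vz\geq\min_j(vy'_j+vf'_j)$, as one sees by expanding the $f'_j$ in a valuation
basis that contains the $f_i$. In particular, (\ref{tensor}) is well defined.

Now let $M|K$ be an immediate field extension. Then $v(zz')\geq vz+vz'$ on
$M\otimes_KN$, and for each $z\neq0$ there is $f\in N$ with $v(z-f)>vz$. Hence
$v(zz')=vz+vz'$. So $M\otimes_KN$ is a domain, and its quotient field is an
immediate extension of $N$.

\subsection{Sets of values without a maximum}
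If $\theta\notin N$ lies in an immediate extension of $N$, then $v(\theta-N)$ has
no maximum. The converse we need is due to Kaplansky.

\begin{lemma}\label{kap}
Let $N$ be henselian, and let $\theta\in\tilde N$ be such that $v(\theta-N)$ has
no maximum. If $\eta\in\tilde N$ has least degree subject to
$v(\eta-a)=v(\theta-a)$ for all $a\in N$, then $N(\eta)|N$ is a proper immediate
extension.
\end{lemma}
\begin{proof}
Take $0\ne g\in N[Y]$ of degree less than $[N(\eta):N]$. By minimality there is
$a\in N$ with $v(\eta-a)>v(\eta-y)$ for all roots $y$ of $g$. Thus
$\ini g(\eta)=\ini g(a)$.
\end{proof}

We call a non-empty set $\Lambda\subseteq v\tilde F$ {\bf tight} if it has no
maximum and for every positive $\eps\in v\tilde F$ there is $\lambda\in\Lambda$
with $\lambda+\eps>\Lambda$.

\begin{lemma}\label{cuts}
Let $(E|F,v)$ be algebraic, $U\subseteq E$ an $F$-subspace, and $y\in E$ such that
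$v(y-U)$ has no maximum. Then there is a decomposition $v=w\circ\ovl w$ with one
of the following properties:

a) $w(y-U)$ is tight;

b) $\ovl w$ is non-trivial, and some $Fw$-subspace of $Ew$ is not closed. If
$U=F$, then $Fw$ itself is not closed in $Ew$.
\end{lemma}
\begin{proof}
Set $\Lambda=v(y-U)$. The $\eps\geq0$ for which no $\lambda\in\Lambda$ satisfies
$\lambda+\eps>\Lambda$ are the non-negative elements of a convex subgroup $H$ of
$v\tilde F$. Let $w=v_H$ be the associated coarsening. If $w(y-U)$ has no
maximum, then it is tight by the definition of $H$.

Otherwise $H\neq0$, and after translating $y$ we may assume that $wy$ is the
maximum. Then the subspace $U'=\{(u/y)w\mid u\in U,\ wu\geq wy\}$ does not
contain $1$. But for every $\eps\in H$ there is $u\in U$ with $v(1-u/y)\geq\eps$,
so $1$ lies in the closure of $U'$. If $U=F$, then $U'$ is one-dimensional, which
gives the last assertion.
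\end{proof}

For $U=F$, case b) is that of the weakly distinguished elements of [K2]. In the
tight case one can descend from the henselization without raising the degree.

\begin{lemma}\label{descent}
Let $\eta$ have degree $q$ over $N^h$, and assume that $v(\eta-N^h)$ is tight.
Then there is $\eta'$ of degree at most $q$ over $N$ with $\dd(N(\eta')|N,v)>1$.
It can be chosen separable over $N$. If $N$ has characteristic $p$ and
$\eta^p\in N^h$, it can instead be chosen with $\eta'^p\in N$.
\end{lemma}
\begin{proof}
The henselization of the valuation ring $\mathcal O_N$ is the directed union of
its standard \'etale local neighbourhoods [R]. So the minimal polynomial of
$\eta$ over $N^h$ has its coefficients in a field $N'\subseteq N^h$ whose
valuation ring consists of the quotients $g(y)/h(y)$, where
$g,h\in\mathcal O_N[Y]$, $vh(0)=0$, and $y$ is a fixed element of positive value.
Take $\eps\in vN$ with $0<\eps\leq vy$. Comparing $g(y)/h(y)$ with $g(0)/h(0)$,
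we see that for each $b\in N'$ there is $b'\in N$ with $v(b-b')\geq vb+\eps$.

By (D4), applied to $N'$, we may subtract an element of $N'$ from $\eta$ and
assume that $v\eta+\eps/q>v(\eta-N^h)$. The minimal polynomial $\sum b_iY^i$ of
$\eta$ satisfies $vb_i\geq(q-i)v\eta$. Choose a monic $P=\sum b_i'Y^i\in N[Y]$ of
degree $q$ with $v(b_i-b_i')\geq(q-i)v\eta+\eps$. Then
$vP(\eta)\geq q\,v\eta+\eps$, so $P$ has a root $\eta'$ with
$v(\eta-\eta')\geq v\eta+\eps/q$. Hence $v(\eta'-N^h)=v(\eta-N^h)$ has no
maximum, and $N^h(\eta')|N^h$ is not defectless. We can choose $P$ with non-zero
discriminant or, in the last case, of the form $Y^p+b'_0$.
\end{proof}

\section{Henselized rational function fields}
Let $T$ be a valuation transcendence basis of $(K(T)|K,v)$. By (\ref{gauss}),
$\gr K[T]$ is a polynomial ring over $\gr K$ in the variables $\ini t_i$.
Inverting its non-zero homogeneous elements gives $\gr K(T)=\gr K(T)^h$.
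Conversely, (\ref{gauss}) defines a valuation for any prescribed values $vt_i$.
We note two consequences.

\smallskip\noindent
{\bf (T1)} If $v=w\circ\ovl w$, then $T$ is a valuation transcendence basis for
$w$, and $K(T)w=Kw(S)$ with a valuation transcendence basis $S$ for $\ovl w$. For
$S$ one takes the residues of monomials $c_jT^{\nu_j}$ of $w$-value $0$, where
the $\nu_j$ form a basis of $\{\nu\in\mathbb Z^r\mid wT^\nu\in wK\}$.

\smallskip\noindent
{\bf (T2)} Every extension of $v$ to $\tilde K(T)$ satisfies (\ref{gauss}) over
$\tilde K$, because one of them does and all are conjugate. So the extension from
$K^h(T)$ to $\tilde K(T)$ is unique, and $\tilde K$ is linearly disjoint from
$K(T)^h$ over $K^h$. For finite $L|K$ we have
$\gr L(T)=\gr L\otimes_{\gr K}\gr K(T)$, and therefore
$\dd(L(T)|K(T),v)=\dd(L|K,v)$.

\smallskip
For the rest of this section, $K$ is henselian and $F=K(T)^h$.

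\begin{lemma}\label{compl}
Let $v$ be non-trivial on $F$. If $vK$ is not cofinal in $vF$, then $F^c|F$ is
separable. If $vK$ is cofinal in $vF$, then $F^c|K^c(T)$ is separable.
\end{lemma}
\begin{proof}
By [K--N, Theorems 1.4 and 1.8 a)], the henselization of a valued function field
without transcendence defect has a separable completion, provided that the ground
field is complete or that its value group is not cofinal. This is the first
assertion. In the cofinal case $K^c\subseteq F^c$. As $K^c|K$ is immediate, $T$
is a valuation transcendence basis over $K^c$. Since $F^c$ is the completion of
$K^c(T)^h$, the second assertion follows as well.
\end{proof}

\begin{proposition}\label{cart}
$F$ is cartesian over $K$, and the valuation of $\tilde K.F=\tilde K\otimes_KF$ is
the tensor valuation.
\end{proposition}
\begin{proof}
We first show that $v(\zeta-K)$ has a maximum for every $\zeta\in F$. The set
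$v(\zeta-\tilde K)$ has a maximum $v(\zeta-b)$. Otherwise
$\tilde K(\zeta)|\tilde K$ would be immediate and transcendental, whereas
$\tilde K.F|\tilde K$ has no transcendence defect. By (T2) and (D4) there are
$g=\sum g_\nu T^\nu$ and $h=\sum h_\nu T^\nu$ in $K[T]$ with
$v(b-g/h)\geq v(b-\zeta)$. Choose $\nu$ with $vh=v(h_\nu T^\nu)$ and set
$c=g_\nu/h_\nu$. Formula (\ref{gauss}) for $bh-g$ gives $v(b-c)\geq v(b-g/h)$.
Thus $v(\zeta-c)\geq v(\zeta-b)$, as required.

Now let $f_1,\ldots,f_k\in F$ be valuation independent over $K$, and let
$a\in F$. It suffices to show that $v(a-\sum Kf_i)$ has a maximum, for then
valuation bases can be built by induction. Take $k$ copies $T_1,\ldots,T_k$ of
$T$, each with the same values as $T$, and value $K(T_1,\ldots,T_k)$ by
(\ref{gauss}). Let $F'$ be its henselization and $\sigma_j:F\to F'$ the embedding
with $T\mapsto T_j$. The tensor product of the $\gr K(T_j)$ over $\gr K$ embeds
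in $\gr F'$. So the $k!$ products in $\det(\sigma_jf_i)$ are valuation
independent over $K$, and this determinant has value $\sum vf_i$. By Cramer's
rule,
\[
\min_j\, v\sum_i y_i\,\sigma_jf_i=\min_i\,(vy_i+vf_i)\qquad(y_i\in F').
\]
Let $\zeta_i\in F'$ solve the equations $\sigma_ja=\sum_i\zeta_i\,\sigma_jf_i$.
For all $c_i\in K$ we obtain
\[
v\Bigl(a-\sum_ic_if_i\Bigr)=\min_i\,\bigl(v(\zeta_i-c_i)+vf_i\bigr).
\]
By the first part, applied to $F'$, the right hand side attains a maximum.

By (T2), elements of $F$ that are valuation independent over $K$ remain so over
$\tilde K$. This proves the second assertion.
\end{proof}

We fix a maximal immediate extension $M$ of $K$. A linear map between valued
spaces is a {\bf contraction} if it does not decrease values.

\begin{proposition}\label{limit}
Let $F_1|F$ be a finite defectless extension, and let $\theta\in\tilde F$ be such
that $v(\theta-F_1)$ is tight. Then $F_1$ is cartesian over $K$, and there is
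$z\in M\otimes_KF_1$ with $v(z-a)=v(\theta-a)$ for all $a\in F_1$.
\end{proposition}
\begin{proof}
Let $u_1,\ldots,u_m$ be a valuation basis of $F_1|F$. Its existence and
Proposition~\ref{cart} show that $F_1$ is cartesian over $K$. Set
$E=F_1(\theta)$. We construct an $F$-linear contraction $\pi:E\to M\otimes_KF_1$
with $v(\pi u_j-u_j)>vu_j$ for all $j$.

By [K1, Theorem 1.1], $\tilde K.F=\tilde K(T)^h$ is defectless. Let $W$ be the
$\tilde K$-span of a valuation basis of $\tilde K.E|\tilde K.F$. By
Proposition~\ref{cart}, $\tilde K.E=W\otimes_KF$ with the tensor valuation. So
$E\subseteq W_0\otimes_KF$ for a finite-dimensional $K$-subspace $W_0$ of $W$.
Take a maximal $K$-valuation independent family $y_1,\ldots,y_s$ in $W_0$, with
span $W_1$.

The coordinate functions of $W_1$ extend to $K$-linear maps $\ell_i:W_0\to M$
with $v\ell_i(y)+vy_i\geq vy$. This is Ingleton's Hahn--Banach argument [I]. To
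extend $\ell_i$ from a subspace $U$ to $U+Ky$, one needs a common point of the
balls
\[
\{c\in M\mid v(c-\ell_i(u))+vy_i\geq v(y-u)\}\qquad(u\in U).
\]
Any two of them meet, and $M$ is spherically complete [Ka].

Since $\gr W_1=\gr W_0$, there are $u'_j\in W_1\otimes F$ with
$v(u_j-u'_j)>vu_j$. They are valuation independent over $F$, and $W_1\otimes F$
has the valuation basis $y_1,\ldots,y_s$ over $F$. So there is an $F$-linear
contraction $\tau:W_1\otimes F\to F_1$ with $\tau u'_j=u_j$. On $W_0\otimes F$
define
\[
\pi(y\otimes f)=\sum_i\ell_i(y)\otimes f\,\tau(y_i).
\]
This is an $F$-linear contraction which agrees with $\tau$ on $W_1\otimes F$.
Hence $\pi u_j-u_j=\pi(u_j-u'_j)$ has value greater than $vu_j$.

It follows that there is $\eps>0$ with $v(\pi a-a)\geq va+\eps$ for all
$a\in F_1$. Choose $a_0\in F_1$ with $v(\theta-a_0)+\eps>v(\theta-F_1)$, and set
$z=a_0+\pi(\theta-a_0)$. If $a\in F_1$ and $v(\theta-a)\geq v(\theta-a_0)$, then
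\[
z-a=\pi(\theta-a)+\bigl(\pi(a-a_0)-(a-a_0)\bigr)
\]
has value at least $v(\theta-a)$. As $v(\theta-F_1)$ has no maximum, the triangle
law gives $v(z-a)=v(\theta-a)$ for all $a\in F_1$.
\end{proof}

\section{Extensions with non-trivial defect}
In this section $F$ is an arbitrary valued field. We distinguish two sources of
defect.

\begin{proposition}\label{dich}
Let $(E|F,v)$ be a finite extension with non-trivial defect. After replacing $v$
by a suitable coarsening, the defect is still non-trivial and one of the
following holds.

{\rm (I)} For every $F^h$-subspace $U$ of $E^h$ and every $y\in E^h$, the set
$v(y-U)$ has a maximum or is tight.

{\rm (II)} There is a decomposition $v=w\circ\ovl w$ with $\ovl w$ non-trivial
such that $(Ew)^h$ has an $(Fw)^h$-subspace which is not closed.
\end{proposition}
\begin{proof}
Let $H_0$ be the union of all convex subgroups $H$ of $v\tilde F$ with
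$\dd(E|F,v_H)>1$.

Suppose that $\dd(E|F,v_{H_0})>1$, and replace $v$ by $v_{H_0}$. By (D2),
$(E^h|F^h,w)$ is then defectless for every proper coarsening $w$. So case a) of
Lemma~\ref{cuts} can occur in $E^h|F^h$ only with $w=v$, while case b) gives
(II). Hence (I) or (II) holds.

Now suppose that $\dd(E|F,w)=1$ for $w=v_{H_0}$. Then $H_0\neq0$. Assume that
(II) fails for $w$, and take a basis $(e_i)$ of $(Ew)^h|(Fw)^h$. The coordinate
hyperplanes are closed, so there is $\beta\in H_0$ with
$\ovl w\sum c_ie_i\leq\beta+\min\ovl w(c_ie_i)$ for all $c_i\in(Fw)^h$. Choose
$H\ni\beta$ with $\dd(E|F,v_H)>1$. Then $(e_i)$ is a valuation basis for the
coarsening $\ovl w_H$. As $v_H=w\circ\ovl w_H$, this contradicts (D2).
\end{proof}

In case (I) we can exchange $E$, without raising the degree, for an extension in
which the defect is visible in the approximation of a single element. The first
half of the proof is a variant of the theory of distinguished chains; see [A--K].

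\begin{proposition}\label{tower}
Let $(E|F,v)$ be a finite extension of henselian fields with non-trivial defect
which satisfies {\rm (I)}. Then there are a finite defectless extension $F_1|F$
and $\eta\in\tilde F$ such that $v(\eta-F_1)$ is tight and
$[F_1(\eta):F]\leq[E:F]$. If $E|F$ is purely inseparable, we can achieve that
$F_1|F$ is purely inseparable and $\eta^p\in F_1$.
\end{proposition}
\begin{proof}
Write $E|F$ as a tower of simple extensions, and let $N(\theta)|N$ be the first
one with non-trivial defect. In the purely inseparable case we take steps of
degree $p$. Then $N(\theta)|N$ is immediate, and $F_1=N$, $\eta=\theta$ will do.

In general, let $P$ be the minimal polynomial of $\theta$ over $N$, with roots
$\theta=\theta_1,\ldots,\theta_n$. Set $V_k=\{g(\theta)\mid g\in N[Y],\ \deg g<k\}$.
The function
\[
\rho(\gamma)=\frac1n\sum_{i=1}^n\min\{\gamma,\,v(\theta-\theta_i)\}
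\]
is strictly increasing. If $g\in N[Y]$ is monic of degree less than $n$ and $b$ is
a root of $g$ with $v(\theta-b)$ maximal, then
\begin{equation}\label{weight}
vg(\theta)\leq\deg g\cdot\rho(v(\theta-b)),\quad\text{with equality if $g$ is
irreducible.}
\end{equation}
Indeed, let $g$ be irreducible. Conjugates over $N$ have equal values. So the
resultant of $P$ and $g$ has value $n\,vg(\theta)=\deg g\cdot vP(b)$, and
$v(b-\theta_i)\leq v(b-\theta)$ for all $i$. Thus
$v(b-\theta_i)=\min\{v(b-\theta),v(\theta-\theta_i)\}$, which gives the equality.
The inequality follows by factoring.

Call $b\in\tilde N$ {\it minimal} if $v(\theta-b)>v(\theta-b')$ for all $b'$ of
smaller degree over $N$. If $b$ is minimal of degree $k$, then $k\leq n$, and
\begin{equation}\label{unit}
\frac{g(b)}{g(\theta)}=\prod_{g(b')=0}\Bigl(1+\frac{b-\theta}{\theta-b'}\Bigr)
\end{equation}
is a $1$-unit whenever $g\ne0$ and $\deg g<k$. Hence $\gr N(b)=\gr V_k$, and
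$N(b)|N$ is defectless if $V_k$ is cartesian. Let $m$ be the largest degree of a
minimal element for which $V_m$ is cartesian over $N$. Then $1\leq m<n$.

We claim that $\{v(\theta-b)\mid [N(b):N]\leq m\}$ has no maximum. Suppose that
$b$ attains it. Then $b$ is minimal of degree $m$. Let $\psi$ be its minimal
polynomial and $j$ the degree of $\ini\psi(\theta)$ over the graded field
$\gr V_m$. Expansion in powers of $\psi$ gives a valuation basis of $V_{jm}$ with
$jm$ elements, so $jm<n$. Lifting the minimal polynomial of $\ini\psi(\theta)$,
we obtain a monic $g$ of degree $jm$ with $vg(\theta)>j\,v\psi(\theta)$. By
(\ref{weight}), $g$ has a root $b'$ with $v(\theta-b')>v(\theta-b)$. An element of
least degree satisfying this inequality is minimal, and its degree $k$ satisfies
$m<k\leq jm$. As $V_k$ is cartesian, this contradicts the choice of $m$.

By the claim and (\ref{weight}), $\Lambda=v(\theta^m-V_m)$ has no maximum, so it
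is tight. Fix minimal elements $b_0,b_1$ of degree $m$ with
$\eps=v(\theta-b_1)-v(\theta-b_0)>0$. By (\ref{weight}) we can choose $b$ of
degree $m$, with minimal polynomial $\phi$, such that
\[
v(\theta-b)\geq v(\theta-b_1)\quad\text{and}\quad v\xi+\eps/n>\Lambda,
\qquad\text{where }\xi=\phi(\theta).
\]
The field $F_1=N(b)$ is defectless over $F$. For $\deg g<m$, (\ref{unit}) shows
that
\begin{equation}\label{close}
v(g(b)-g(\theta))\geq vg(\theta)+\eps .
\end{equation}
It follows that $v(\xi-g(b))=v(\xi-g(\theta))$. For if $vg(\theta)<v\xi$, both
sides equal $vg(\theta)$, and otherwise $v(g(b)-g(\theta))>\Lambda$. Thus
$v(\xi-F_1)=\Lambda$.

Write $P=\sum a_i\phi^i$ with $\deg a_i<m$. Then $Q(Z)=\sum a_i(b)Z^i\in F_1[Z]$
is non-zero of degree at most $n/m$. From $P(\theta)=0$ and (\ref{close}) we get
$vQ(\xi)\geq\eps+\min_iv(a_i(b)\xi^i)$. By Gauss' Lemma, this says that the
roots $\eta$ of $Q$ satisfy
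\[
\sum_\eta\bigl(v(\xi-\eta)-\min\{v\xi,v\eta\}\bigr)\geq\eps .
\]
The terms with $v\eta<v\xi$ vanish. So some root has
$v(\xi-\eta)\geq v\xi+\eps/n>\Lambda$. For this root, $v(\eta-F_1)=\Lambda$ and
$[F_1(\eta):N]\leq n$.
\end{proof}

\section{A Frobenius module}\label{sectX}
Again let $K$ be henselian, $M$ a maximal immediate extension of $K$, and
$F=K(T)^h$ non-trivially valued. Let $G$ be the completion of the ordered group
$v\tilde F$. It is a divisible ordered abelian group in which $v\tilde F$ is
dense and every tight subset of $v\tilde F$ has a supremum.

Let $N$ be a cartesian extension of $K$ inside $\tilde F$. For $\alpha\in G$ set
\begin{align*}
Z_\alpha(N)&=\{z\in M\otimes_KN\mid\text{for each $\gamma<\alpha$ there is
$a\in N$ with }v(z-a)>\gamma\},\\
B_\alpha(N)&=\{z\in M\otimes_KN\mid\text{there is $a\in N$ with }
v(z-a)\geq\alpha\},
\end{align*}
and
\[
X(N)=\bigoplus_{\alpha\in G}Z_\alpha(N)/B_\alpha(N).
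\]
Thus $z$ has a non-zero class $[z]_\alpha$ exactly when $v(z-N)$ is tight with
supremum $\alpha$. Since $Z_\beta\subseteq B_\alpha$ for $\beta>\alpha$, the rule
$(\ini f)[z]_\alpha=[fz]_{\alpha+vf}$ makes $X(N)$ a graded $\gr N$-module.

\begin{lemma}\label{basechange}
The natural map $X(K)\otimes_{\gr K}\gr N\to X(N)$ is bijective.
\end{lemma}
\begin{proof}
Let $z=\sum z_i\otimes f_i$ with valuation independent $f_i$. Every $a\in N$ lies
in the span of a valuation independent family containing the $f_i$. If $c_i$ is
its coefficient at $f_i$, then $v(z-a)\leq\min_i(v(z_i-c_i)+vf_i)$, with equality
when $a=\sum c_if_i$. So $z\in Z_\alpha(N)$ if and only if
$z_i\in Z_{\alpha-vf_i}(K)$ for all $i$, and likewise for $B$. These two
statements give surjectivity and injectivity.
\end{proof}

We define an operator $\Phi$ on $X(N)$, also when $K$ has characteristic $0$. Fix
$\alpha$, and call $z$ {\it small} if $vp+p\,vz>p\alpha$. The small elements form
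a group, and every class of degree $\alpha$ has a small representative. On small
elements, $z\mapsto z^p$ is additive modulo elements of value greater than
$p\alpha$. Applying this to $z=a+(z-a)$, we see that it sends small elements of
$Z_\alpha$ into $Z_{p\alpha}$ and small elements of $B_\alpha$ into
$B_{p\alpha}$. Hence
\[
\Phi[z]_\alpha=[z^p]_{p\alpha}\qquad(z\text{ small})
\]
is well defined and additive. In terms of Lemma~\ref{basechange},
\begin{equation}\label{frob}
\Phi(\chi\otimes\xi)=\Phi\chi\otimes\xi^p .
\end{equation}
A non-zero homogeneous $\chi\in X(N)$ is a {\bf torsion element of order at most
$q$} if $\chi,\Phi\chi,\ldots,\Phi^s\chi$ are linearly dependent over $\gr N$ for
some $s$ with $p^s\leq q$.

\begin{proposition}\label{torsion}
Let $N$ be henselian and $\chi=[z]_\alpha\neq0$. Then $\chi$ is a torsion element
of order at most $q$ if and only if there is $\theta$ of degree at most $q$ over
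$N$ with $v(\theta-a)=v(z-a)$ for all $a\in N$. If $N$ has characteristic $p$,
then $\Phi\chi=0$ if and only if there is such an element with $\theta^p\in N$.
\end{proposition}
\begin{proof}
We work in the algebraic closure of the quotient field of $M\otimes_KN$. There
the condition on the values of $\theta$ means that $v(z-\theta)\geq\alpha$. If
$a\in N$ and $v(z-a)$ is close enough to $\alpha$, then $(z-a)^{p^k}$ represents
$\Phi^k\chi$ for all $p^k\leq q$.

Take a homogeneous relation $\sum_{k\leq s}(\ini b_k)\Phi^k\chi=0$ with
$b_s\neq0$ and $p^s\leq q$. Then for some $c\in N$,
\[
v\Bigl(\sum_kb_k(z-a)^{p^k}-c\Bigr)\geq vb_s+p^s\alpha .
\]
So one of the $p^s$ roots $\theta$ of $\sum b_k(Y-a)^{p^k}-c$ satisfies
$v(z-\theta)\geq\alpha$.

For the converse we adapt an argument from [Ka]. Choose $\theta$ of least degree
with $v(z-\theta)\geq\alpha$. Let $P$ be its minimal polynomial, with Hasse
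derivatives $P_i$, and set
\[
\beta_i=vP_i(\theta),\qquad \mu=\min_{i\geq1}(\beta_i+i\alpha),\qquad
I=\{i\geq1\mid\beta_i+i\alpha=\mu\}.
\]
If $j\geq1$ and $P_j\neq0$, then all roots $y$ of $P_j$ satisfy
$v(\theta-y)<\alpha$. Comparing coefficients in
$P_j(\theta+Y)=P_j(\theta)\prod_y(1+Y/(\theta-y))$, we find
\[
v\binom ij+\beta_i+(i-j)\alpha>\beta_j\qquad(i>j).
\]
Suppose that $P_i\ne0$ and that $i$ is not a power of $p$. Let $j$ be the largest
power of $p$ dividing $i$. Then $v\binom ij=0$ and $P_j\neq 0$, so $i\notin I$.
Hence $I$ consists of powers of $p$.

Taylor expansion at $\theta$ gives $vP(z)\geq\mu$. If $v(z-a)$ is close enough to
$\alpha$, then $vP_i(a)=\beta_i$ for all $i\geq1$, and
$\beta_i+i\,v(z-a)>\mu$ for those not in $I$. Taylor expansion at $a$ now shows
that $\sum_{i\in I}P_i(a)(z-a)^i\in B_\mu(N)$. This is the required relation.

In characteristic $p$, the equation $\Phi\chi=0$ means that $v(z^p-c)\geq p\alpha$
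for some $c\in N$. This proves the last assertion.
\end{proof}

Torsion elements can be specialized.

\begin{proposition}\label{special}
Let $F_1|F$ be a defectless extension of degree $m$, and let $\chi\in X(F_1)$ be
a torsion element of order at most $q$. Then there is a graded field extension
$\kappa$ of $\gr K$ of degree at most $m$ such that $X(K)\otimes\kappa$, with
$\Phi$ given by {\rm (\ref{frob})}, has a torsion element $\chi'$ of order at most
$q$. If $F_1|F$ is purely inseparable, then so is $\kappa|\gr K$. If $\Phi\chi=0$,
then $\Phi\chi'=0$.
\end{proposition}
\begin{proof}
Let $\omega$ be the valuation on the polynomial ring $\gr K[T]$ which assigns to
a polynomial its lexicographically least exponent. Extend it to the quotient
field of $\gr F_1$. Let $\mathcal O$ and $\mathfrak m$ be spanned by the
homogeneous $\xi\in\gr F_1$ with $\omega\xi\geq0$ and $\omega\xi>0$,
respectively. Then $\kappa=\mathcal O/\mathfrak m$ is a graded field containing
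$\gr K$.

A homogeneous element of $\gr F$ of $\omega$-value $0$ is a quotient of two
homogeneous polynomials with the same least exponent. Modulo $\mathfrak m$ it
equals the quotient of the two corresponding coefficients. So
$\mathcal O\cap\gr F$ has image $\gr K$ in $\kappa$. This proves the assertion on
inseparability. Further, any $m+1$ homogeneous elements of $\mathcal O$ satisfy a
homogeneous linear relation over $\gr F$. Dividing it by a coefficient of least
$\omega$-value and reducing, we see that $[\kappa:\gr K]\leq m$.

By Lemma~\ref{basechange}, write $\chi=\sum\chi_i\otimes\xi_i$ with homogeneous
factors and with $\chi_i\in X(K)$ linearly independent. Non-zero homogeneous
multiples of $\chi$ are torsion elements of the same order. So we may assume that
all $\xi_i$ lie in $\mathcal O$ and that one of them is $1$. Then the image
$\chi'$ of $\chi$ in $X(K)\otimes\kappa$ is non-zero. Similarly, we scale a
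homogeneous relation among $\chi,\ldots,\Phi^s\chi$ so that its coefficients lie
in $\mathcal O$ and one of them is $1$. As $X(K)$ is free, this relation holds in
$X(K)\otimes\mathcal O$. By (\ref{frob}), reduction commutes with $\Phi$, so it
yields a non-trivial relation among $\chi',\ldots,\Phi^s\chi'$.
\end{proof}

\section{Proof of the Stability Theorem in bounded degree}
If $K$ is not defectless in $L$, then by (T2), $K(T)$ is not defectless in
$L(T)$. This proves one implication in all three versions of Theorem~\ref{main}.

Conversely, let $(E|K(T),v)$ have degree at most $n$ and non-trivial defect. We
must find an extension $L|K$ of degree at most $n$ in which $K$ is not
defectless. By (D2) and (T1) we may replace $v$ by a coarsening. So we assume
that $E|K(T)$ satisfies (I) or (II) of Proposition~\ref{dich}.

\step{Case (I).}
We apply Section~\ref{sectX} over $K^h$, with $F=K(T)^h=K^h(T)^h$.
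Proposition~\ref{tower} gives a defectless extension $F_1|F$ of degree $m$ and an
element $\theta$ of degree $q$ over $F_1$ such that $mq\leq n$ and
$v(\theta-F_1)$ is tight. By Propositions~\ref{limit} and~\ref{torsion}, $X(F_1)$
has a torsion element of order at most $q$. Take $\kappa$ from
Proposition~\ref{special}. By Lemma~\ref{lift}, there is an extension $K_1|K$ of
degree $[\kappa:\gr K]\leq m$ with $\gr K_1\cong\kappa$.

Now $K_1^h|K^h$ is defectless, so $X(K_1^h)\cong X(K^h)\otimes\kappa$ by
Lemma~\ref{basechange}. By Proposition~\ref{torsion} there is $\eta$ of degree at
most $q$ over $K_1^h$ for which $v(\eta-K_1^h)$ is tight. Lemma~\ref{descent}
yields an extension $L|K_1$ of degree at most $q$ with non-trivial defect. Then
$[L:K]\leq n$ and $\dd(L|K,v)>1$.

\step{Case (II).}
Set $k=Kw$. By (T1), $K(T)w=k(S)$. Write $E'=Ew$ and $F'=k(S)^h$, all valued by
$\ovl w$; note that $[E':k(S)]\leq n$. By Lemma~\ref{closed},
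$E'^h\otimes_{F'}F'^c$ is not reduced. It is a direct factor of
$E'\otimes_{k(S)}F'^c$. By Lemma~\ref{compl}, $\ovl wk$ is therefore cofinal in
$\ovl wF'$, and $F'^c$ is separable over $C(S)$, where $C=(k^h)^c$. In
particular, $k$ is infinite and $E'\otimes_{k(S)}C(S)$ is not reduced.

Choose $0\neq g\in k[S]$ such that the integral closure $A$ of $k[S,1/g]$ in $E'$
is regular, and finite free over $k[S,1/g]$. Choose a $k$-rational point $c$ with
$g(c)\neq0$. The nilradical of $A_C=A\otimes_kC$ is a non-zero submodule of a
free $C[S,1/g]$-module, so it does not vanish when localized at $c$. Hence $A_C$
has a maximal ideal $\mathfrak q$ over $c$ for which $(A_C)_{\mathfrak q}$ is not
reduced. Set $\mathfrak p=\mathfrak q\cap A$ and $l=A/\mathfrak p$. Then
$[l:k]\leq n$.

The local homomorphism $A_{\mathfrak p}\to(A_C)_{\mathfrak q}$ is flat, and its
source is regular. Its closed fibre is a localization of $l\otimes_kC$. If this
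fibre were a field, then $(A_C)_{\mathfrak q}$ would be regular. So
$l\otimes_kC$ is not reduced. Now $l\otimes_kk^h$ is the product of the
henselizations of $l$ at the extensions of $\ovl w$. One of them is thus not
linearly disjoint from $C$ over $k^h$, and by (D3) it has non-trivial defect.
Lemma~\ref{lift} gives $(L|K,w)$ with $Lw=l$ and $[L:K]=[l:k]$. By (D2), $(K,v)$
is not defectless in $L$.

\step{The inseparable and the separable version.}
Let $E|K(T)$ be purely inseparable. In case (I), the additional assertions in the
results we used show that $K_1|K$ and $L|K_1$ can be chosen purely inseparable.
In case (II), $l|k$ is purely inseparable, and we choose a purely inseparable
lift.

Let $E|K(T)$ be separable and $vK$ cofinal in $vK(T)$. Then every coarsening that
is non-trivial on $K(T)$ is non-trivial on $K$. In case (I), Lemmas~\ref{lift}
and~\ref{descent} allow us to choose $L|K$ separable. In case (II), $w$ is
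non-trivial by Lemma~\ref{closed}, so Lemma~\ref{lift} gives a separable lift.
This completes the proof of Theorem~\ref{main}.\qed

\step{Proof of Corollary~\ref{size}.}
Let $(E|F,v)$ have degree $n$ and defect $p^s$. Then $E|K(T)$ has degree $mn$ and
defect at least $p^s$. With Theorem~\ref{main}, this gives the first assertion.
Suppose that $L|K$ is finite with $\dd(L|K,v)<p^s$. By (D1) and (T2),
\[
p^s\leq\dd(L.E|K(T),v)=\dd(L.E|L(T),v)\cdot\dd(L|K,v).
\]
So $L(T)$ is not $mn$-defectless. By Theorem~\ref{main}, $L$ has an extension of
degree at most $mn$ and defect at least $p$, which we may embed in
$(\tilde K,v)$. Starting from $L=K$, we reach defect at least $p^s$ in at most
$s$ steps.\qed

\section{Proof of Theorem~\ref{algmax} and of its corollaries}

\begin{proposition}\label{tame}
Let $(K,v)$ be algebraically maximal and $T$ a valuation transcendence basis of
$(K(T)|K,v)$. Then every finite tame extension $N$ of $K(T)^h$ is algebraically
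maximal.
\end{proposition}
\begin{proof}
Otherwise there is $\theta\in\tilde N$ such that $v(\theta-N)$ has no maximum.
Take $v=w\circ\ovl w$ as in Lemma~\ref{cuts}. The field $(K,w)$ is algebraically
maximal, because an extension that is immediate for $w$ is immediate for $v$. By
Lemma~\ref{lift}, $(Kw,\ovl w)$ is algebraically maximal too.

\smallskip\noindent
Case a): $w(\theta-N)$ is tight. Here everything refers to $w$. By
Lemma~\ref{kap} we may assume that $N(\theta)|N$ is immediate. By (D2), $N$ is
tame over the $w$-henselization $F$ of $K(T)$. Choose a finite subextension
$F_1|F$ of $N|F$ with $[F_1(\theta):F_1]=[N(\theta):N]$. By (D1),
$F_1(\theta)|F_1$ is immediate. If some $a\in N$ satisfied
$w(\theta-a)>w(\theta-F_1)$, then $w(a-F_1)$ would have no maximum, although
$F_1(a)|F_1$ is defectless. So $w(\theta-F_1)$ is cofinal in $w(\theta-N)$, and
hence tight. By Propositions~\ref{limit} and~\ref{torsion}, $X(F_1)$ has a
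torsion element $\chi$.

Write $\chi=\sum\chi_i\otimes\xi_i$ with homogeneous factors, where the $\xi_i$
are linearly independent over $\gr K$ and $\chi_1\neq0$. The elements
$\Phi^k\chi$, $k\geq0$, span a module of finite rank. So they lie in
$X_0\otimes\gr F_1$ for a graded submodule $X_0\subseteq X(K)$ of finite rank.
Since $F_1|F$ is tame, the quotient field of $\gr F_1$ is separable-algebraic over
that of $\gr F$, and hence separable over that of $\gr K$. Therefore the
$\xi_i^{p^k}$ are linearly independent over $\gr K$ for each $k$. From
\[
\Phi^k\chi=\sum_i\Phi^k\chi_i\otimes\xi_i^{p^k}
\]
we conclude that $\Phi^k\chi_1\in X_0$ for all $k$. Thus $\chi_1$ is a torsion
element of $X(K)$. By Proposition~\ref{torsion} and Lemma~\ref{kap}, $(K,w)$ is
not algebraically maximal, a contradiction.

\smallskip\noindent
Case b): $N'=Nw$ is not closed in $N(\theta)w$. By (D3), $N'$ has characteristic
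$p$, and there is $\zeta\in N'^c\setminus N'$ with $\zeta^p\in N'$. Set $k=Kw$,
$C=k^c$ and $K(T)w=k(S)$. By (D2), $N'$ is finite and separable over $F'=k(S)^h$,
so $N'^c=N'.F'^c$ is separable over $F'^c$. The existence of $\zeta$ shows that
$F'^c|F'$ is not separable. By Lemma~\ref{compl}, $N'^c$ is then separable over
$C(S)$, and hence over the algebraic extension $C.N'$ of $C(S)$. So
$\zeta\in C.N'$.

As $k$ is algebraically closed in $C$, so is $k(S)$ in $C(S)$. Hence the
separable-algebraic extension $N'|k(S)$ is linearly disjoint from $C(S)$. Write
$\zeta=\sum c_ie_i$, where $c_i\in C(S)$ and $(e_i)$ is a basis of a finite
subextension of $N'|k(S)$ containing $\zeta^p$. The $e_i^p$ form a basis of the
same subextension. So $c_i^p\in k(S)$, whence $c_i\in k(S)$ and $\zeta\in N'$, a
contradiction.
\end{proof}

\step{Proof of Theorem~\ref{algmax}.}
Both $vF/vK$ and $Fv|Kv$ are finitely generated [K1, Corollary 2.6]. Let $T$
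consist of elements $x_i$ whose values give a basis of $vF/vK$ modulo torsion,
and of elements $y_j$ whose residues form a separating transcendence basis of
$Fv|Kv$. This is a valuation transcendence basis [K1, Lemma 2.5]. The finite
extension $F^h|K(T)^h$ has ramification index prime to $p$ and a separable
residue field extension. So $F^h$ is immediate over the maximal tame subextension
$N$. Proposition~\ref{tame}, applied over $K^h$, shows that $N$ is algebraically
maximal. Hence $F^h=N$.\qed

\step{Proof of Corollary~\ref{elim}.}
Assume a). With $T$ as above, $F^h|K(T)^h$ is tame and $vF=vK(T)$, so it is
unramified. If a) fails, take a proper immediate extension $K^h(b)|K^h$ with $b$
algebraic. Then $F=K(b)$ violates b).\qed

\step{Proof of Corollary~\ref{ake}.}
A field is not existentially closed in a proper algebraic extension. So the
stated condition implies algebraic maximality.

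The converse follows from Theorem~\ref{algmax} by the usual embedding argument,
as in [K3]. We may assume that $L|K$ is finitely generated. The hypotheses imply
that $vL/vK$ is torsion free and $Lv|Kv$ is separable. So $L^h|K(T)^h$ is
unramified, with $T=(x_i,y_j)$ as above. Let $K^*$ be an $|L|^+$-saturated
elementary extension of $K$; it is henselian. There are embeddings
$\rho:vL\to vK^*$ over $vK$ and $\sigma:Lv\to K^*v$ over $Kv$. Send $x_i$ to an
element of value $\rho(vx_i)$ and $y_j$ to an element with residue
$\sigma(y_jv)$. This embeds $K(T)^h$ in $K^*$, and Hensel's Lemma extends the
embedding to $L^h$. Therefore $(K,v)\prec_\exists(L,v)$.\qed

\section{Examples}\label{sectex}
Our examples come from a generalization of Delon's construction ([D]; see also
[K4]). Let $k$ be a countable field of characteristic $p$ with $[k:k^p]$ finite,
and let $w$ be the $t$-adic valuation of $C=k((t))$. Let the column
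$a=(a_1,\ldots,a_d)^\top$ consist of $t$ and a $p$-basis of $k$. It is a
$p$-basis of $C$, and we use the $da_i$ to identify the module of differentials
$\Omega_C$ with $C^d$.

Take linearly independent $d\times e$ matrices $B_1,\ldots,B_g$ over $k(t)^p$.
Choose $\lambda_1,\ldots,\lambda_e,\mu_1,\ldots,\mu_g\in C^p$ algebraically
independent over $k(t)$, and set
\[
b_j=a^\top B_j\lambda+\mu_j,\qquad K=k(t,b_1,\ldots,b_g)^h\subset C .
\]
Then $K^c=C$, and the $\lambda_i$ are algebraically independent over $K$.

\begin{lemma}\label{delon}
a) $K$ is algebraically closed in $C$.

b) If $[L:K]\leq p^2$ and $\dd(L|K,w)>1$, then $[L:K]=p^2$ and $L.C=C(f^{1/p})$,
where $df\in C^d$ spans the column space of a matrix of rank $1$ in $\sum KB_j$.

c) Let $(N|K,w)$ be a separable extension of rank $1$. Suppose that
$0\neq\sum\beta_jB_j=uu'^\top$, where the $\beta_j$ and the entries of the columns
$u,u'$ lie in $N^p$. Set $f=a^\top u$ and $h=\sum\beta_jb_j$. Then
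$N(f^{1/p},h^{1/p})$ has degree $p^2$ over $N$ and is immediate over
$N(f^{1/p})$.
\end{lemma}
\begin{proof}
The $da_i$ and $db_j$ form a basis of $\Omega_K$. The map $\Omega_K\to C^d$ sends
$\sum\alpha_ida_i+\sum\beta_jdb_j$ to $\alpha+(\sum\beta_jB_j)\lambda$, so it is
injective. Hence $K\cap C^p=K^p$, and a) follows from (D3).

b): As $C$ is defectless, $L$ is not linearly disjoint from $C$. By a), $L|K$ is
not simple, so $[L:K.L^p]\geq p^2$. Thus $L=K(f^{1/p},h^{1/p})$ has degree $p^2$,
and $df,dh\in K[\lambda]^d$ are proportional over $C$ but not over $K$. Write
$df=\varphi u$ and $dh=\psi u$, with $\varphi,\psi\in K[\lambda]$ and
$u\in K[\lambda]^d$ primitive. One of $\varphi,\psi$ is non-constant. Since $df$
and $dh$ have degree at most $1$ in $\lambda$, we get $u\in K^d$. The linear part
of $df$ or of $dh$ is the required matrix.

c): The differentials $df=\sum u_ida_i$ and $dh=\sum\beta_jdb_j$ are independent
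in $\Omega_N$. The equation $h=f\cdot u'^\top\lambda+\sum\beta_j\mu_j$ shows that
$h^{1/p}$ lies in the completion of $N(f^{1/p})$.
\end{proof}

\begin{example}\label{ex0}
For $k=\Fp$ and the single matrix $B_1=(1)$ we obtain Delon's field. It is
algebraically maximal and $(p^2-1)$-defectless, while $F=K(t^{1/p})$ has an
immediate extension of degree $p$. So $mn$ cannot be replaced by $mn-1$ in
Corollary~\ref{size}, and the condition on $p$-torsion in Theorem~\ref{algmax}
cannot be dropped.
\end{example}

\begin{example}
{\it There are a henselian field $(K,v)$ and a valuation transcendence basis $x$
such that $K(x)$ has an extension of degree $p^2$ and defect $p^2$, but $K$ has
none.}

Let $k_1=\Fp(s,b)^h\subset\Fp((s))$ be Delon's field, with the $s$-adic valuation
$\ovl w$. Set $r=b^p$ and $k=\Fp(s,r)^h$. Immediate extensions of $k$ embed in
$\Fp((s))$, so $k_1=k(r^{1/p})$ is the only proper immediate algebraic extension
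of $k$. Construct $K$ from $a=(t,r,s)^\top$ and the space of matrices
\[
\begin{pmatrix}\beta_1&\beta_2\\ \beta_2&\beta_3\\ \beta_3&\beta_4\end{pmatrix}.
\]
Extend $w$ to $K(x)$ with $wx$ irrational and $0<p\,wx<1$. Then $K(x)w=k$, and we
set $v=w\circ\ovl w$.

Apply Lemma~\ref{delon}\,c) to $N=K(x)$, $u=(1,x^p,x^{2p})^\top$ and
$u'=(1,x^p)^\top$. Here $f=t+rx^p+sx^{2p}$, and $f/x^p$ has $w$-residue $r$. So
$N(f^{1/p},h^{1/p})|N$ is purely inseparable of degree $p^2$ and immediate for
$v$.

Suppose that $(L|K,v)$ is immediate of degree $p^2$. Then $wL=wK$ and
$Lw\subseteq k_1$, so $\dd(L|K,w)>1$. By Lemma~\ref{delon}\,b), $L.C|C$ is purely
inseparable of degree $p$. Its residue field must be $k_1$, so $L.C=C(y^{1/p})$
with $y\in r+tk[[t]]$. The vector $dy=(y_1,y_2,y_3)^\top$ spans the column space
of one of our matrices of rank $1$, which forces $y_2^2=y_1y_3$. But $wy_1\geq0$,
$wy_2=0$ and $wy_3\geq1$, a contradiction.
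\end{example}

\begin{example}
{\it For odd $p$, there are a henselian $p^2$-defectless field $(K,w)$ and a
valuation transcendence basis $x$ such that $K(x)^h$ is not $p^2$-defectless.}

Let $\mathcal Y$ be the double cover of the projective line over $\Fp(t^p)$ given
by
\[
Y^2=\varphi(X),\qquad \varphi(X)=t^p+X^{p+1}+t^{-p}X^{3(p+1)} .
\]
It has no point over any field $k((t))$, because the leading coefficient of
$\varphi$ and all $\varphi(c)$ with $c\in k((t))$ have odd value. By a Veronese
embedding, write $\mathcal Y$ as an intersection of quadrics in
$\mathbb P^{d-1}$. Read these quadrics as linear equations on symmetric
$d\times d$ matrices, and let the $B_j$ be a basis of the space of solutions. Its
matrices of rank $1$ are the multiples of $uu^\top$ with $u$ a point of
$\mathcal Y$. Construct $K$ from $k=\Fp(s_2,\ldots,s_d)$. By
Lemma~\ref{delon}\,b), $K$ is $p^2$-defectless.

Now take $wx$ irrational with $\frac1{2(p+1)}<wx<\frac1{p+1}$, and set
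$N=K(x)^h$. Then $\varphi(x^p)$ is $x^{p(p+1)}$ times a $1$-unit of the henselian
field $N^p$, so it is a square in $N^p$. Thus $\mathcal Y$ has a point over
$N^p$. By Lemma~\ref{delon}\,c), $N$ is not $p^2$-defectless.
\end{example}

\begin{thebibliography}{D--H--L--Y}

\bibitem[A--K]{AK} K.~Aghigh and S.~K.~Khanduja, {\it On chains associated with
elements algebraic over a henselian valued field}, Algebra Colloq. {\bf 12}
(2005), 607--616.

\bibitem[D]{D} F.~Delon, {\it Quelques propri\'et\'es des corps valu\'es en
th\'eorie des mod\`eles}, Th\`ese, Paris VII, 1981.

\bibitem[D--H--L--Y]{DHLY} A.~Ducros, E.~Hrushovski, F.~Loeser and J.~Ye, {\it
Tropical functions on a skeleton}, arXiv:2210.04003.

\bibitem[D--G]{DG} A.~Dutta and R.~Ghosh, {\it On defectless unibranched simple
extensions, complete distinguished chains and certain stability results},
arXiv:2503.07830.

\bibitem[En]{En} O.~Endler, {\it Valuation theory}, Springer, Berlin, 1972.

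\bibitem[G--R]{GR} H.~Grauert and R.~Remmert, {\it \"Uber die Methode der diskret
bewerteten Ringe in der nicht-archimedischen Analysis}, Invent. Math. {\bf 2}
(1966), 87--133.

\bibitem[I]{I} A.~W.~Ingleton, {\it The Hahn--Banach theorem for
non-Archimedean-valued fields}, Proc. Cambridge Philos. Soc. {\bf 48} (1952),
41--45.

\bibitem[Ka]{Ka} I.~Kaplansky, {\it Maximal fields with valuations}, Duke Math.
J. {\bf 9} (1942), 303--321.

\bibitem[K--K]{KK} H.~Knaf and F.-V.~Kuhlmann, {\it Abhyankar places admit local
uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38}
(2005), 833--846.

\bibitem[K1]{K1} F.-V.~Kuhlmann, {\it Elimination of ramification I: The
Generalized Stability Theorem}, Trans. Amer. Math. Soc. {\bf 362} (2010),
5697--5727.

\bibitem[K2]{K2} F.-V.~Kuhlmann, {\it Approximation of elements in
henselizations}, Manuscripta Math. {\bf 136} (2011), 461--474. Fact (D4) is
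Theorem 1.2 of arXiv:1003.5674.

\bibitem[K3]{K3} F.-V.~Kuhlmann, {\it The algebra and model theory of tame valued
fields}, J. Reine Angew. Math. {\bf 719} (2016), 1--43.

\bibitem[K4]{K4} F.-V.~Kuhlmann, {\it On algebraically maximal valued fields that
are not defectless}, arXiv:2601.04872.

\bibitem[K--N]{KN} F.-V.~Kuhlmann and A.~Naseem, {\it Defects of algebraic
function fields, completion defects and defect quotients}, J. Commut. Algebra
{\bf 6} (2014). Numbering as in arXiv:1304.0198.

\bibitem[O]{O} J.~Ohm, {\it The henselian defect for valued function fields},
Proc. Amer. Math. Soc. {\bf 107} (1989), 299--308.

\bibitem[R]{R} M.~Raynaud, {\it Anneaux locaux hens\'eliens}, Lecture Notes in
Math. {\bf 169}, Springer, Berlin, 1970.

\bibitem[S--S]{SS} C.~H.~Silva de Souza and M.~Spivakovsky, {\it On defect in
finite extensions of valued fields}, arXiv:2503.16716.

\bibitem[T]{T} M.~Temkin, {\it Stable modification of relative curves}, J.
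Algebraic Geom. {\bf 19} (2010), 603--677.

\end{thebibliography}

\end{document}
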